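# The Picard functor of an algebraic stack without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which proper algebraic stacks over an excellent base, flat or not, have an algebraic Picard stack, and which have a representable Picard functor. Both objects are quasi-separated whenever they are algebraic. In characteristic zero, $\mathrm{Pic}^\tau$ is representable if and only if $M\mapsto R^1f_*f^*M$ is left exact. If moreover the fibres are normal, its identity component is smooth and universally closed. For algebraic spaces of relative dimension at most one, the Picard functor is representable if and only if $R^1f_*\mathcal O_X$ is locally free. We also construct a Picard functor that is pro-representable everywhere but not representable.

## 1. Introduction

Let $f:X\to S$ be a proper algebraic stack. Its Picard stack $\mathcal Pic(X/S)$ classifies invertible sheaves on the stacks $X_T=X\times_ST$. Its Picard functor $\mathrm{Pic}_{X/S}$ is the fppf sheaf associated with $T\mapsto\mathrm{Pic}(X_T)$. We ask when these objects are algebraic.

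For flat $f$ the answer is known. Artin [Ar, 7.3] represented the Picard functor of a cohomologically flat algebraic space, and Raynaud [Ra] showed that cohomological flatness is necessary over a reduced base. Aoki [Ao, 5.1] proved that the Picard stack of a proper flat stack is algebraic. Brochard [Br1] gave a direct proof, established quasi-separatedness in the cohomologically flat case, and studied the properness of the identity component. He later removed cohomological flatness from the quasi-separatedness theorem [Br2, 2.1.1]. The diagonal is in fact affine [HR2], and properness has since been relaxed [HLP], [AHR].

All these results keep flatness. Without it, the only general result we know is representability over a dense open subset of an integral base [Br2, 2.1.3], where $f$ becomes flat. (Derived mapping stacks allow finite Tor-dimension, but they classify sheaves on derived fibre products, which is a different problem.) Flatness cannot simply be omitted, as the inclusion of a point in a line shows. We find the conditions that replace it.

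Suppose $S=\operatorname{Spec}R$. In general the conditions below are imposed over every affine open subset. For an $R$-module $M$ put
$$F^i(M)=H^i(X,f^*M).$$
There is one linear condition for the functor and one for the stack.

- **(C)** The functor $F^1$ is left exact.
- **(C′)** For every injection $M\to N$, the surjection $f^*M\to\operatorname{Im}(f^*M\to f^*N)$ is bijective on $H^0$ and $H^1$.

An *extension* is a surjection of $R$-algebras with square-zero kernel. A *square* consists of an extension $A'\to A$ with kernel $M$, a homomorphism $B\to A$, and the induced extension $B'=B\times_AA'\to B$. Call the square *good* if every invertible sheaf on $X_B$ whose pullback to $X_A$ extends to $X_{A'}$ itself extends to $X_{B'}$. Only rings of dimension zero and one need to be tested.

- **(E₀)** Every square with $B'$ artinian and $A'$ finite over $B'$ is good.
- **(E₁)** Every square in which $B$ is noetherian local of dimension one, $\operatorname{Spec}A$ is its punctured spectrum, and $M$ is finite over $A$, is good.

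**Theorem 1.1.** *Let $X$ be a proper algebraic stack over an excellent scheme $S$.*

*(a) The stack $\mathcal Pic(X/S)$ is algebraic if and only if* (C′), (E₀) *and* (E₁) *hold. It is then locally of finite type, with quasi-compact and separated diagonal.*

*(b) The sheaf $\mathrm{Pic}_{X/S}$ is an algebraic space if and only if* (C), (E₀) *and* (E₁) *hold. It is then locally of finite type and quasi-separated.*

For flat $f$, conditions (C′), (E₀) and (E₁) are automatic, and (C) says that $f_*\mathcal O_X$ commutes with base change. Noetherian approximation therefore recovers Theorems 1.1 and 1.2 of [Br1].

Condition (C) concerns only the tangent functor of $\mathrm{Pic}_{X/S}$, and one would like it to suffice. It does in the following cases. Here $\mathrm{Pic}^\tau$ consists of the classes that have a positive multiple in $\mathrm{Pic}^0$ on each geometric fibre.

**Theorem 1.2.** *Let $X$ be a proper algebraic stack over an excellent $\mathbb Q$-scheme $S$.*

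*(a) $\mathrm{Pic}^\tau_{X/S}$ is an algebraic space if and only if* (C) *holds. It is then of finite presentation.*

*(b) If $R^2f_*\mathcal O_X=0$, or if $S$ is regular of dimension at most one, then $\mathrm{Pic}_{X/S}$ is an algebraic space if and only if* (C) *holds.*

*The same equivalences hold for the corresponding stacks, with* (C′) *in place of* (C).

**Theorem 1.3.** *Let $X$ be a proper, finitely presented algebraic space over any scheme $S$, with fibres of dimension at most one. Then $\mathrm{Pic}_{X/S}$ is an algebraic space if and only if $R^1f_*\mathcal O_X$ is locally free. It is then smooth and quasi-separated.*

We next turn to the identity component, and obtain a counterpart of [Br1, 1.3].

**Theorem 1.4.** *In the situation of Theorem 1.2, suppose that* (C) *holds and that the geometric fibres of $f$ are normal. Then $\mathrm{Pic}^\tau_{X/S}$ is smooth, and $\mathrm{Pic}^0_{X/S}$ is an open subspace, of finite type and universally closed over $S$. In particular it is proper if it is separated.*

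The examples of Section 5 show the limits of these statements. Both parts of Theorem 1.2 fail over $\overline{\mathbb F}_p[[t]]$. Over $\mathbb C[[t,u]]$, even (C) and (E₀) together do not make the Picard functor representable. Separatedness can fail in Theorem 1.4, and the diagonal of the stack need not be affine.

The main difficulty is openness of versality. Without flatness the functors $F^i$ do not form a cohomological functor and need not be coherent [Ja, §7]. Moreover, the group containing the obstruction to lifting an invertible sheaf depends on the extension, and not only on its kernel. We place all these obstructions in one family, over the scheme of linear forms on a conormal module, where their vanishing is constructible.

The rest of the framework is due to Artin [Ar], Flenner [Fl], Hall [Ha] and Hall–Rydh [HR1]. In particular, (E₀) is part of the Rim–Schlessinger condition, and (E₁) is a form of the condition of Artin that [HR1] calls DVR-homogeneity. Excellence is used only in Artin's algebraization theorem. We do not know whether it can be removed in general.

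**Conventions.** Algebraic stacks are those of [St]. In Sections 2–4, $S=\operatorname{Spec}R$ is noetherian unless stated otherwise, $X$ is proper over $S$, and we write $\mathcal P=\mathcal Pic(X/S)$ and $P=\mathrm{Pic}_{X/S}$. All rings are $R$-algebras.

## 2. Picard functor and Picard stack

### 2.1. Cohomological preliminaries

Quasi-coherent cohomology on $X$ commutes with filtered colimits and flat base change. Hence (C) and (C′) can be checked on finite modules. For an $A$-module $M$ we have $F^i(M)=H^i(X_A,\mathcal O\otimes_AM)$.

**Lemma 2.1.1.** *Let $A$ be noetherian, $G$ a coherent sheaf on $X_A$, and $i\geq0$.*

*(i) The $A$-module $H^i(G)$ is finite. If $(A,\mathfrak m)$ is complete local, then $H^i(G)=\varprojlim H^i(G/\mathfrak m^nG)$ and $\mathrm{Coh}(X_A)\simeq\varprojlim\mathrm{Coh}(X_{A/\mathfrak m^n})$.*

*(ii) If $A$ is a domain, there is $g\ne0$ such that $H^i(G)_g$ is free and $H^i(G)\otimes M\simeq H^i(G\otimes M)$ for all $A_g$-modules $M$.*

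*Proof.* For (i) see [Ol1, 1.2, 1.4] and [Ol3, §11].

For (ii) (compare [Br2, Appendix A]), we may take $A$ of finite type over $\mathbb Z$ by [Ol2, 2.2]. After localizing, $A$ is regular of some dimension $d$, the sheaf $G$ is flat, and $H^j(G)$ is free for $j\le i+d$. A smooth hypercovering by affine schemes gives a complex $C^\bullet$ of flat modules with $H^j(C^\bullet\otimes M)=H^j(G\otimes M)$. With $Q^j=\operatorname{coker}(C^j\to C^{j+1})$, there are exact sequences
$$0\to H^{j+1}(G)\to Q^j\to C^{j+2}\to Q^{j+1}\to0.$$
As $Q^{i+d}$ has flat dimension at most $d$, descending induction shows that $Q^i$ is flat. So the sequence for $j=i-1$ stays exact after tensoring with $M$. ∎

**Remark 2.1.2.** The sheaf $\operatorname{Im}(f^*M\to f^*N)$ is the kernel of $f^*N\to f^*(N/M)$. The long exact sequence shows that (C′) makes $F^0$ left exact and $F^1$ half exact. It also shows that (C) implies (C′) when $F^0$ is exact.

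### 2.2. Comparison of topologies

The stack $\mathcal P$ commutes with filtered colimits of rings, and hence so does $P$ [St, 049O]. The next lemma is classical for schemes [BLR, 8.1].

**Lemma 2.2.1.** *For $B$ noetherian local, the map $\mathrm{Pic}(X_B)\to P(B)$ is injective. It is bijective if $B$ is strictly henselian. Consequently $P$ is the étale sheaf associated with $T\mapsto\mathrm{Pic}(X_T)$.*

*Proof.* The ring $\Lambda=F^0(B)$ is finite over $B$, hence semilocal. Suppose $L$ becomes trivial over a faithfully flat $B$-algebra. Then $H^0(L)$ is an invertible $\Lambda$-module. It is therefore free, and a generator trivializes $L$.

If $B$ is strictly henselian, an element of $P(B)$ is given by an invertible sheaf $L_1$ over a finite free cover $B\to B_1$. By injectivity the two pullbacks of $L_1$ to $B_1\otimes_BB_1$ are isomorphic. The obstruction to correcting an isomorphism into a descent datum lies in $\check H^2(\Lambda\otimes B_1/\Lambda,\mathbb G_m)$. Since $\mathrm{Pic}(\Lambda\otimes B_1)=0$, this group embeds in $H^2(\Lambda,\mathbb G_m)=0$.

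The last assertion follows by comparing stalks on schemes of finite type over $R$. ∎

### 2.3. Deformations of invertible sheaves

Let $B'\to B$ be an extension with kernel $M$. The ideal of $X_B$ in $X_{B'}$ is $I=\operatorname{Im}(f^*M\to f^*B')$. As in [Br1, §3.1], the map $x\mapsto1+x$ gives an exact sequence
$$F^0(B)^\times\xrightarrow{\delta^\times}H^1(I)\to\mathrm{Pic}(X_{B'})\to\mathrm{Pic}(X_B)\xrightarrow{o}H^2(I).$$
The obstruction $o(L)$ is functorial in the extension and commutes with flat base change on $B'$. When it vanishes, the lifts of $L$ form an $H^1(I)$-torsor, and each has automorphism group $H^0(I)$. We write $\delta:F^i(B)\to H^{i+1}(I)$ for the additive connecting maps.

**Proposition 2.3.1.** *Under* (C), *the sequence $0\to F^1(M)\to P(B')\to P(B)$ is exact.*

*Proof.* By passing to limits and stalks we may assume $B'$ noetherian and strictly henselian. Put $\Lambda=F^0(B)$. The map $\delta:\Lambda\to H^1(I)$ is a $B$-derivation, and $\delta^\times(u)=u^{-1}\delta(u)$. By (C), $F^1(M)$ is a $\Lambda$-submodule of $H^1(I)$ and
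$$H^1(I)=F^1(M)\oplus\delta(\Lambda).$$
We must prove the same decomposition with $\delta^\times(\Lambda^\times)$ in place of $\delta(\Lambda)$.

Put $Q=H^1(I)/F^1(M)$. The induced derivation $d:\Lambda\to Q$ is surjective and has the same kernel as $\delta$. If $\delta^\times(u)\in F^1(M)$, then $du=0$, so $\delta^\times(u)=0$. Thus the sum is direct.

It remains to show, for $q\in Q$, that the kernel of the $B$-linear map $\psi(u)=du-uq$ contains a unit. Since $\Lambda$ is semilocal and the residue field of $B$ is infinite, it suffices that $\ker\psi$ generate the unit ideal. This can be checked after a faithfully flat extension. So we may assume that $B$ is complete with algebraically closed residue field.

Now $\Lambda$ is spanned over $B$ by its idempotents and its radical $\mathfrak r$. Hence $d(\mathfrak r)=Q$. Given $q'\in\mathfrak r^jQ$, choose $\lambda\in\mathfrak r$ with $d\lambda=q'$. Then
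$$(1+\lambda)^{-1}d(1+\lambda)\equiv q'\pmod{\mathfrak r^{j+1}Q}.$$
The map $u\mapsto u^{-1}du$ is a homomorphism. By induction we therefore find, for every $n$, a unit $u$ with $\psi(u)\in\mathfrak m_B^nQ$. For large $n$, Artin–Rees gives $\psi(\Lambda)\cap\mathfrak m_B^nQ\subset\psi(\mathfrak m_B\Lambda)$. Changing $u$ by an element of $\mathfrak m_B\Lambda$ yields a unit in $\ker\psi$. ∎

In the next two statements, either $\mathcal G=\mathcal P$ and (C′) holds, or $\mathcal G=P$ and (C) holds.

**Corollary 2.3.2.** *Let $\xi\in\mathcal G(B)$.*

*(i) The set of isomorphism classes of lifts of $\xi$ to $B'$ is empty or an $F^1(M)$-torsor. A lift has automorphism group $F^0(M)$ if $\mathcal G=\mathcal P$, and $0$ if $\mathcal G=P$. These descriptions are functorial in the extension.*

*(ii) If $\xi$ is given by an invertible sheaf $L$, it lifts if and only if $o(L)=0$.*

*(iii) The existence of a lift can be checked after base change to a faithfully flat $B'_{\mathfrak m}$-algebra, for each maximal ideal $\mathfrak m$.*

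*Proof.* For $\mathcal P$, apply (C′) to $M\subset B'$.

For $P$, assertion (i) is 2.3.1. The lifts over étale $B'$-algebras thus form a pseudo-torsor under a quasi-coherent sheaf on an affine scheme. So a lift exists as soon as one exists étale locally. By 2.2.1, a lift of $[L]$ comes étale locally from an invertible sheaf extending $L$. This proves (ii). Since $\xi$ is étale locally of the form $[L]$, (iii) follows. ∎

**Proposition 2.3.3.** *If $(B,\mathfrak m)$ is complete noetherian local, then $\mathcal G(B)\simeq\varprojlim\mathcal G(B/\mathfrak m^n)$.*

*Proof.* For $\mathcal P$ this follows from 2.1.1(i). Consider $P$, and put $B_n=B/\mathfrak m^n$.

Suppose $\xi\in P(B)$ vanishes over every $B_n$. After a finite étale local extension, $\xi=[L]$. Each $L_{B_n}$ is trivial by 2.2.1, and its trivializations form a torsor under $F^0(B_n)^\times$. These groups satisfy the Mittag-Leffler condition, because the rings $F^0(B_n)$ have finite length and surjections of artinian rings are surjective on units. There is thus a compatible system of trivializations, and $L$ is trivial.

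Now let $(\xi_n)$ be a compatible system. After a finite Galois étale local extension, $\xi_1=[L_1]$. If $\xi_n=[L_n]$, then 2.3.2 shows that $\xi_{n+1}$ is the class of an extension $L_{n+1}$ of $L_n$. The system $(L_n)$ algebraizes. Its class is Galois invariant by injectivity, so it descends. ∎

## 3. Representability

### 3.1. An algebraicity criterion

Call an $R$-linear functor $T$ on $R$-modules *generically free* if it commutes with filtered colimits and has the following two properties for every $A$ of finite type. It preserves finite $A$-modules. If $A$ is a domain, there is $g\neq0$ such that $T(A_g)$ is free and $T(M)=T(A_g)\otimes M$ for all $A_g$-modules $M$. By 2.1.1, each $F^i$ is generically free.

Say that a stack $\mathcal G$ *respects* a square if $\mathcal G(B')\to\mathcal G(B)\times_{\mathcal G(A)}\mathcal G(A')$ is an equivalence.

**Proposition 3.1.1.** *Let $R$ be excellent, and let $\mathcal G$ be an étale stack on $R$-schemes with the following properties.*

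1. *It commutes with filtered colimits of rings.*
2. *It satisfies the conclusion of 2.3.3.*
3. *There are generically free functors $T^0,T^1$ with this property. For an extension with kernel $M$, the lifts of any object have automorphism group $T^0(M)$, and their classes form the empty set or a $T^1(M)$-torsor, functorially in the extension.*
4. *It respects the squares with $A$ integral over $B$, and the squares of type* (E₁).
5. *Let $A'\to A$ be an extension of algebras of finite type with kernel $N$. Let $C$ be a quotient of $A$, let $\varphi:N\to C$ be linear, and let $\xi\in\mathcal G(A)$. For $\mathfrak q\in\operatorname{Spec}C$, pushout along $\varphi$ gives an extension of $A_{\mathfrak q}$ by $\kappa(\mathfrak q)$. The set of $\mathfrak q$ for which $\xi$ lifts to this extension is constructible.*

*Then $\mathcal G$ is an algebraic stack.*

Under (3), respecting a square just means that an object over $B$ lifts to $B'$ whenever its pullback to $A$ lifts to $A'$.

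*Proof.* We use Artin's theorem in the form [St, 07Y4]. It says that a limit-preserving étale stack over $R$ is algebraic if it has representable diagonal, satisfies the Rim–Schlessinger condition, has finite-dimensional spaces of first-order deformations and automorphisms, has effective formal objects, and satisfies openness of versality. Only the diagonal and openness of versality remain to be treated. We shall use the following consequence of Artin–Rees.

$(*)$ An extension of a noetherian local ring $(D,\mathfrak n)$ by a module of finite length is the pullback of an extension of some $D/\mathfrak n^n$.

Fix $A$ of finite type and $\xi\in\mathcal G(A)$. For a prime $\mathfrak p$ and an $A_{\mathfrak p}$-module $M$, let $E_{\mathfrak p}(M)$ be the set of classes of pairs consisting of an extension of $A_{\mathfrak p}$ by $M$ and a lift of $\xi$ to it. A pair is zero when the lift is induced from $\xi$ by a section of the extension. Put
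$$Z=\{\mathfrak p:E_{\mathfrak p}(\kappa(\mathfrak p))\ne0\}.$$

*Step 1: at a point $\mathfrak p$ of finite type, $\xi$ is versal if and only if $\mathfrak p\notin Z$.* A lifting problem for versality consists of a map from $A_{\mathfrak p}$ to an artinian local ring $D$ with the same residue field, an extension $D'$ of $D$ by $\kappa(\mathfrak p)$, and a lift of $\xi_D$. By (4) it defines a pair on $A_{\mathfrak p}\times_DD'$, which is zero exactly when the problem has a solution. By $(*)$ and (4), every element of $E_{\mathfrak p}(\kappa(\mathfrak p))$ arises in this way.

*Step 2: $Z$ is constructible.* We have $\mathfrak p\notin Z$ exactly when both of the following hold:

- (α) the natural map $\operatorname{Hom}(\Omega_{A/R},\kappa(\mathfrak p))\to T^1(\kappa(\mathfrak p))$ is surjective;
- (β) every extension of $A_{\mathfrak p}$ by $\kappa(\mathfrak p)$ to which $\xi$ lifts is split.

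On a dense open subset of any integral closed subscheme, the maps in (α) are the fibres of one map of finite free modules. So (α) is constructible.

For (β), write $A=\Pi/J$ with $\Pi$ a polynomial ring over $R$. Put $A'=\Pi/J^2$, $N=J/J^2$ and $C=\operatorname{Sym}_AN$. A point $v\in\operatorname{Spec}C$ over $\mathfrak p$ gives a linear form $N\to\kappa(v)$, hence an extension $A'(v)$ of $A_{\mathfrak p}$ by $\kappa(v)$. Every extension by $\kappa(\mathfrak p)$ is obtained from a rational point of the fibre. The extension $A'(v)$ splits exactly when $v$ lies in the image $W$ of
$$\operatorname{Spec}\operatorname{Sym}_A(\Omega_{\Pi/R}\otimes A)\to\operatorname{Spec}C.$$

Choose a surjection $A[x]=A[x_1,\dots,x_r]\to C$. Apply (5) to $A'[x]\to A[x]$ and the tautological map $N[x]\to C$. This gives a constructible set $U\subset\operatorname{Spec}C$.

Let $v$ be closed in its fibre. Then $A'(v)$ is the pullback of the extension of $A[x]_v$ considered in (5). By $(*)$, the latter comes from an artinian quotient of $A[x]_v$, which is finite over $A_{\mathfrak p}$. So (4) shows that $v\in U$ if and only if $\xi$ lifts to $A'(v)$. If $A'(v)$ is not split, neither is its pushout along a suitable $\kappa(\mathfrak p)$-linear form on $\kappa(v)$.

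Every nonempty constructible subset of a fibre contains a closed point of that fibre. Hence (β) fails exactly on the image of $U\smallsetminus W$. This image is constructible by Chevalley's theorem.

*Step 3: if $\mathfrak m\notin Z$, then $E_{\mathfrak m}=0$.* We follow [Fl], [Ha] and [OB]. By (4), $E=E_{\mathfrak m}$ preserves finite products, so it is an $A_{\mathfrak m}$-linear functor.

It is half exact. Indeed, suppose a pair on an extension $D$ by $M$ becomes zero modulo $M_1\subset M$, through a section $A_{\mathfrak m}\to D/M_1$. This section is integral, so (4) gives a preimage of the pair on $A_{\mathfrak m}\times_{D/M_1}D$.

The exact sequence $T^1(M)\to E(M)\to\operatorname{Exal}_R(A_{\mathfrak m},M)$ shows that $E$ preserves finite modules. Suppose $E$ is nonzero on some finite module. Choose a prime $\mathfrak q$ of $A_{\mathfrak m}$ maximal with $E(A_{\mathfrak m}/\mathfrak q)\ne0$. It is not the maximal ideal, so we can pick a nonunit $t\notin\mathfrak q$. By half exactness $t$ acts surjectively on $E(A_{\mathfrak m}/\mathfrak q)$, contradicting Nakayama's lemma. Finally, by (1), every element of any $E(M)$ comes from a finite submodule of $M$.

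*Step 4: $Z$ is closed.* Suppose $\mathfrak m\notin Z$ lies in the closure of $Z$. The constructible set $Z$ then meets the punctured spectrum of $A_{\mathfrak m}$, which is Jacobson. So it contains a prime $\mathfrak p\subset\mathfrak m$ with $\dim A_{\mathfrak m}/\mathfrak p=1$.

By $(*)$ and (4), an element of $E_{\mathfrak p}(\kappa(\mathfrak p))$ comes from a pair over some $A_{\mathfrak p}/\mathfrak p^n$. Using (4), pull this pair back first to $A_{\mathfrak m}/\mathfrak p^n$, through a square of type (E₁), and then to $A_{\mathfrak m}$. We obtain an element of $E_{\mathfrak m}(\kappa(\mathfrak p))=0$ whose localization is the given element. Thus $\mathfrak p\notin Z$, a contradiction. With Step 1, this proves openness of versality.

*Step 5: the diagonal.* Let $R_1$ be of finite type, let $\xi_1,\xi_2\in\mathcal G(R_1)$, and put $\mathcal I=\mathrm{Isom}(\xi_1,\xi_2)$. The sheaf $\mathcal I$ over $R_1$ satisfies (1) and (2), and satisfies (3) with the functors $(0,T^0)$.

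The obstruction to lifting an isomorphism is the difference of two lifts, an element of $T^1(M)$ functorial in the extension. So $\mathcal I$ respects all squares. The set in (5) is the locus where an element of $T^1(C)$ vanishes in $T^1(\kappa(\mathfrak q))$. It is constructible because $T^1$ is generically free.

Thus the hypotheses pass to Isom sheaves. After two such passages we reach a subsheaf of an affine scheme, whose diagonal is an isomorphism. Three successive applications of Artin's theorem finish the proof. ∎

### 3.2. Algebraicity in Theorem 1.1

*Necessity.* An algebraic stack respects all squares [St, 0CXP]. For $M\subset N$, consider the square of trivial extensions $R[M]=R\times_{R[N/M]}R[N]$.

Invertible sheaves on $X_{R[M]}$ trivialized on $X$ are torsors under $f^*M$. Those on $X_{R[N]}$ trivialized on $X_{R[N/M]}$ are torsors under $\operatorname{Im}(f^*M\to f^*N)$. If $\mathcal P$ is algebraic, these groupoids are equivalent, which is (C′).

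By 2.2.1, $\ker(P(R[M])\to P(R))=F^1(M)$. So if $P$ is representable, (C) holds. In both cases 2.3.2(ii) then shows that all squares are good.

*Sufficiency.* We apply 3.1.1 to $\mathcal G=\mathcal P$ or $P$. Properties (1)–(3) were proved in Section 2.

We check (4). Squares of type (E₀) or (E₁) keep their type under strict henselization of $B'$, after which objects of $\mathcal G(B)$ come from invertible sheaves. By 2.3.2, $\mathcal G$ respects these squares.

A square with $A$ integral over $B$ is a filtered colimit of squares of finite type with $A$ finite over $B$; see [HR1, §1]. So assume that $B'$ is noetherian and $A'$ is finite over it. By 2.3.2(iii), we may assume $(B',\mathfrak m)$ complete local. Put
$$B'_n=B/\mathfrak m^nB\times_{A/\mathfrak m^nA}A'/\mathfrak m^nA'.$$
The maps $B'\to B'_n$ are surjective. Their kernels are open, decrease, and have zero intersection. By Chevalley's lemma they define the $\mathfrak m$-adic topology. An object $\xi$ over $B$, together with a lift of $\xi_A$, gives compatible objects over the $B'_n$ by the artinian case. By 2.3.3 they algebraize to a lift of $\xi$.

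We check (5). By 2.3.2(iii) the question is étale local on $A$, so let $\xi$ be given by an invertible sheaf $L$. Put
$$K=\ker(f^*N\to f^*A'),\qquad G=f^*C/\varphi(K).$$
Since $C$ is a quotient of $A$, the sheaf $G$ is coherent on $X_C$. Let $\omega\in H^2(G)$ be the image of $o(L)\in H^2(f^*N/K)$.

The functor $f^*$ preserves pushouts of modules. Hence, for the extension of $A_{\mathfrak q}$ by $\kappa(\mathfrak q)$, the ideal of $X_{A_{\mathfrak q}}$ is
$$f^*\kappa(\mathfrak q)/\varphi(K_{\mathfrak q})=G\otimes_C\kappa(\mathfrak q).$$
The obstruction is the image of $\omega$ in $H^2(G\otimes\kappa(\mathfrak q))$. By 2.1.1(ii), its vanishing is a closed condition on a dense open subset of each integral closed subscheme of $\operatorname{Spec}C$. It is therefore constructible.

So $\mathcal G$ is algebraic, and it is locally of finite type by (1). ∎

### 3.3. Quasi-separatedness

We finish the proof of Theorem 1.1. Let $L$ be invertible on $X_A$, with $A$ of finite type. By 2.1.1(ii), $\operatorname{Spec}A$ has a finite stratification on which $H^0(L)$, $H^0(\mathcal O)$ and $H^0(L^{-1})$ are free and commute with all base changes. Over each stratum, $\mathrm{Isom}(\mathcal O,L)$ is the closed subscheme $ss'=1$ of a product of two vector bundles.

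If $P$ is representable, these finitely many quasi-compact schemes cover the locus where $[L]=0$. So the diagonal of $P$ is quasi-compact.

If $\mathcal P$ is algebraic, the stratification shows that $\mathrm{Isom}(\mathcal O,L)$ is quasi-compact and quasi-separated. For a valuation ring $V$ with fraction field $K$, the map $F^0(V)\to F^0(K)$ is injective by 2.1.2. So $\mathrm{Isom}(\mathcal O,L)$ is separated by the valuative criterion. ∎

### 3.4. Cases where all squares are good

For an extension $B'\to B$ and $L$ invertible on $X_B$, let $\tilde o(L)\in F^2(B')$ be the image of $o(L)$. It vanishes in $F^2(B)$.

**Lemma 3.4.1.** *Assume* (C) *or* (C′). *Consider a square and an invertible sheaf $L$ on $X_B$ such that $L_A$ extends to $X_{A'}$. Then $\tilde o(L)$ vanishes in $F^2(A')$. If $\tilde o(L)=0$, then $L$ extends to $X_{B'}$.*

*Proof.* The first assertion is functoriality. If $\tilde o(L)=0$, then $o(L)=\delta(v)$ for some $v\in F^1(B)$. Since $\delta(v_A)=o(L_A)=0$, the class $v_A$ lifts to $F^1(A')$. Apply the half exact functor $F^1$ to $0\to B'\to B\oplus A'\to A\to0$. It follows that $v$ lifts to $F^1(B')$, so $\delta(v)=0$. ∎

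**Proposition 3.4.2.** *(i) If* (C) *or* (C′) *holds and $F^2$ preserves injections, all squares are good.*

*(ii) Suppose $X$ is flat over $S$, or is tame with coarse space flat over $S$. Then* (C′) *holds, all squares are good, and* (C) *is equivalent to the exactness of $F^0$.*

*Proof.* Part (i) follows from 3.4.1 and the injection $B'\subset B\oplus A'$.

In (ii), for each injection $M\to N$, the kernel of $f^*M\to f^*N$ has no cohomology. In the tame case this holds because the coarse space map $\pi$ has $\pi_*$ exact and $\pi_*\pi^*=\mathrm{id}$. So (C′) holds, and $o(L)$ and $o(L_A)$ are the same element of $F^2(M)$. Moreover the $F^i$ form a cohomological functor, which gives the last assertion. ∎

*Proof of Theorem 1.3.* Take $S=\operatorname{Spec}R$ with $R$ arbitrary. Descend $X$ to a proper space with fibres of dimension at most one over a subring $R_0$ of finite type over $\mathbb Z$. Quasi-coherent sheaves have no $H^2$, so $F^1(M)=F^1(R)\otimes M$, and likewise over $R_0$. Thus (C) means that the finitely presented module $F^1(R)$ is locally free.

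The proof of necessity in 3.2 applies over $R$. Conversely, if $F^1(R)$ is locally free, the same holds over $R_0$ after enlarging it. All obstructions vanish, so Theorem 1.1 gives a smooth quasi-separated algebraic space. ∎

**Remark 3.4.3.** In the proof of Theorem 1.1, properness is used only through 2.1.1. That lemma also holds when $f$ is a good moduli space morphism of finite type with affine diagonal, the existence theorem being [AHR, 1.7]. There $F^0$ is the identity and higher quasi-coherent cohomology vanishes. So over an excellent base the Picard stack and functor of such a morphism are always algebraic.

## 4. Near the identity element

In this section $R$ is an excellent $\mathbb Q$-algebra.

### 4.1. Obstructions in characteristic zero

Recall that over a field the Picard functor of a proper stack is a group scheme locally of finite type [Br2, 2.3.7].

**Lemma 4.1.1.** *Let $D$ be a complete noetherian local ring with algebraically closed residue field $k$. There is a homomorphism $c_D:\mathrm{Pic}(X_k)\to F^2(D)$, functorial for local maps inducing the identity on $k$, such that:*

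*(i) $\tilde o(L)=c_D(L_k)$ for every square-zero ideal $M\subset D$ and every invertible sheaf $L$ on $X_{D/M}$;*

*(ii) $c_D$ vanishes on $\mathrm{Pic}^\tau(X_k)$.*

*Proof.* By 2.1.1(i) it suffices to treat artinian $D$. Put $\mathfrak n=\mathfrak m_D\mathcal O_{X_D}$. The exponential gives an exact sequence
$$0\to\mathfrak n\xrightarrow{\exp}\mathcal O_{X_D}^\times\to\mathcal O_{X_k}^\times\to1,$$
and so a map $\partial:\mathrm{Pic}(X_k)\to H^2(\mathfrak n)$. Let $c_D$ be its composite with $H^2(\mathfrak n)\to F^2(D)$. On a square-zero ideal, $\exp(x)=1+x$. Thus (i) is the functoriality of connecting maps.

Choose a coefficient field $k\subset D$, and repeat the construction over $D\otimes_kC$ for all $k$-algebras $C$. This makes $\partial$ a homomorphism from $\mathrm{Pic}_{X_k/k}$ to the vector group $H^2(\mathfrak n)$.

The map $a\mapsto1+\varepsilon a$ sends the sequence $0\to\mathfrak n\to\mathcal O_{X_D}\to\mathcal O_{X_k}\to0$ to the exponential sequence over $D[\varepsilon]$. So the differential of $\partial$ is the additive connecting map $F^1(k)\to H^2(\mathfrak n)$. Hence $c_D$ has zero differential. In characteristic zero it must then vanish on $\mathrm{Pic}^0$. As its target is torsion free, it vanishes on $\mathrm{Pic}^\tau$. ∎

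### 4.2. Proof of Theorem 1.2

We first recall why $P^\tau$ is an open subfunctor (see also [Br2, §3.3]). Choose a proper surjection $Y\to X$ from a projective $S$-scheme [Ol1, 1.1]. By [Br2, 2.3.2], the map $P\to\mathrm{Pic}_{Y/S}$ is of finite type over each member of a finite stratification of $S$. So $P^\tau$ is the preimage of $\mathrm{Pic}^\tau_{Y/S}$, which is open and of finite type [SGA6, XIII 4.7]. This also shows that $P^\tau$ is quasi-compact if it is representable.

The necessity of (C) or (C′) was proved in 3.2 using only deformations of the trivial sheaf. Conversely, assume the relevant condition. Properties (1)–(3) and (5) of 3.1.1 hold, and pass to the open subobjects $P^\tau$ and $\mathcal P^\tau$. The argument of 3.3 also applies to them. By 2.3.2 and 3.4.1, it remains to prove that $\tilde o(L)=0$ in the situation of 3.4.1. In case (a), $L$ is assumed to lie in $P^\tau$.

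Choose a subalgebra $B'_0\subset B'$ of finite type such that $L$ comes from a sheaf $L_0$ over its image $B_0\subset B$. In case (a), enlarge it so that $L_0$ lies in $P^\tau$. For each maximal ideal $\mathfrak m$ of $B'_0$, choose a complete noetherian local ring $D$, faithfully flat over $(B'_0)_{\mathfrak m}$, with algebraically closed residue field $k$. It suffices to prove the vanishing after each base change $B'_0\to D$. After this base change, $\tilde o(L)$ is the image of $c_D(L_{0,k})$.

In case (a) this class is zero by 4.1.1(ii). This argument shows that $\tilde o(L)=0$ for every extension and every $L$ in $P^\tau$.

For (b), let $s\in S$ be the image of the closed point of $D$. Choose compatible coefficient fields in $\widehat{\mathcal O}_{S,s}$ and $D$. Then $R\to D$ factors through the flat $R$-algebra $\widetilde R=\widehat{\mathcal O}_{S,s}\,\widehat\otimes_{\kappa(s)}k$. So $\tilde o(L)$ is the image of
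$$c=c_{\widetilde R}(L_{0,k})\in F^2(\widetilde R)=F^2(R)\otimes_R\widetilde R.$$
This settles the case $R^2f_*\mathcal O_X=0$.

If $S$ is regular of dimension at most one, then $\widetilde R$ is $k$ or $k[[t]]$. Let $\overline R$ be its image in $B'$.

Suppose $\overline R$ is artinian. Its ideals are totally ordered, so it injects into $B$ or into $A'$. It is self-injective, so this injection splits as a map of modules. Since $c$ vanishes in both $F^2(B)$ and $F^2(A')$, it vanishes in $F^2(\overline R)$, and hence in $F^2(B')$.

Otherwise $\widetilde R=k[[t]]$, and $t$ is not nilpotent in $D_0=D\otimes_{B'_0}B_0$. The quotient of $D_0$ by its $t$-power torsion is then faithfully flat over $\widetilde R$. By 4.1.1(i), $c$ vanishes in $F^2(D_0)$. Flat base change gives $c=0$. ∎

### 4.3. The identity component

*Proof of Theorem 1.4.* On each geometric fibre, $\mathrm{Pic}^0$ is an abelian variety, by [Br1, 4.3.1] applied to the connected components. So the map $\partial$ in the proof of 4.1.1 vanishes on $\mathrm{Pic}^0$, and its differential is zero. This means that $F^1(D)\to F^1(k)$ is surjective for every artinian $D$ as in that lemma.

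Let $e$ be the zero section and put $Q=e^*\Omega_{P^\tau/S}$, so that $F^1=\operatorname{Hom}_R(Q,-)$. An isomorphism $Q\otimes k\simeq k^r$ lifts to a surjection $Q\otimes D\to D^r$. This is bijective because its source has $r$ generators. Thus $Q$ is locally free and $F^1$ is exact.

For any extension and any $L$ in $P^\tau$, we saw that $\tilde o(L)=0$. Hence $o(L)\in\delta(F^1(B))=0$, and $P^\tau$ is smooth. By [Br1, 4.2.8], the union $P^0$ of the identity components of its fibres is open. It is of finite type because $P^\tau$ is.

For universal closedness we use the closure of the identity, as in [Ra]. Let $G$ be the pullback of $P^0$ to a complete discrete valuation ring $V$ with algebraically closed residue field and fraction field $K$. Let $H\subset G$ be the schematic closure of $e_K$. It is a flat subgroup, hence smooth in characteristic zero.

The quotient $G/H$ is separated and of finite type, and its fibres are abelian varieties. It is therefore proper, by the argument at the end of [Br1, §4.3]. So a $K$-point of $G$ extends to a $V$-point of $G/H$. This point lifts along the smooth surjection $G\to G/H$, which is an isomorphism over $K$. The valuative criterion concludes the proof. ∎

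## 5. Examples

### 5.1. An elliptic fibration

Let $E$ be a complex elliptic curve. Let $\mathbb Z/2$ act on $E$ by a nontrivial translation and on $\mathbb A^2$ by $-1$. The morphism
$$X=(E\times\mathbb A^2)/(\mathbb Z/2)\longrightarrow S=\mathbb A^2/(\mathbb Z/2)$$
is not flat, because $X$ is smooth and $S$ is singular. Taking invariants gives $R^1f_*\mathcal O_X\simeq\mathcal O_S$. By Theorem 1.3, the Picard functor is a smooth algebraic space.

### 5.2. A family of linear spaces

Let $R=\mathbb C[x,y]$. For $n\ge2$, let $X_n\subset\mathbb P^n_R$ be defined by $xU+yV=0$, in coordinates $U,V,W_1,\dots,W_{n-1}$. This equation appears in Jaffe's example [Ja, §7]. Every fibre is a projective space, yet the following holds.

**Proposition 5.2.1.** *The Picard functor of $X_n$ is representable if and only if $n\ne3$. Its Picard stack is algebraic if and only if $n\ge4$.*

*Proof.* Put $N=M[U,V]/(xU+yV)M[U,V]$. The sheaf $f^*M$ is associated with $N[W]$, whose local cohomology is
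$$H^j_{(U,V,W)}(N[W])=H^{j-n+1}_{(U,V)}(N)\otimes H^{n-1}_{(W)}(\mathbb C[W]).$$
The last factor is nonzero exactly in degrees at most $1-n$. The presentation of $N$ and the right exactness of $H^2_{(U,V)}$ show that $H^1_{(U,V)}(N)$ and $H^2_{(U,V)}(N)$ vanish in positive degrees.

So in degree zero only $j=n-1$ contributes. Call the contribution $\Theta(M)$. It is nonzero exactly when $H^0_{(U,V)}(N)$ is nonzero in some degree at least $n-1$. We obtain:

- for $n=2$, an exact sequence $0\to M\to F^0(M)\to\Theta(M)\to0$, and $F^i=0$ for $i>0$;
- for $n\ge3$, the equalities $F^0(M)=M$ and $F^{n-2}=\Theta$, with all other $F^i$ zero.

We have $\Theta(R)=0$, so $R^2f_*\mathcal O=0$. The positive assertions follow from 2.1.2 and Theorem 1.2(b).

Now take $M=\mathbb C^4\oplus\mathbb C^3$. Let $x$ and $y$ kill $\mathbb C^3$ and map $\mathbb C^4$ to $\mathbb C^3$ by dropping the last and the first coordinate respectively. Then $N$ contains the cokernel of a map $\mathbb C[U,V](-1)^4\to\mathbb C[U,V]^3$ that is surjective away from the origin. This cokernel has finite length, and in degree two it has dimension at least $9-8$.

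Thus $\Theta(M)\neq0$ for $n\le3$, whereas $\Theta(R/(x,y))=0$. Comparing lengths, $F^{n-2}$ is not half exact. Remark 2.1.2 and Theorem 1.1 give the negative assertions. ∎

### 5.3. Glued families

Let $Y\subset Z$ be a closed immersion of proper flat stacks over $R$. Assume that both have $H^0(\mathcal O)=R$ and locally free $H^1(\mathcal O)$, compatibly with base change, and that $H^1(Z,\mathcal O)\simeq H^1(Y,\mathcal O)$. For an ideal $\mathfrak a\subset R$, let $X\subset Z$ be defined by $\mathfrak a\mathcal I_Y$. Thus $X=Y\cup Z_{R/\mathfrak a}$. Flatness of $Y$ gives exact sequences
$$0\to f^*M\to(\mathcal O_Y\otimes M)\oplus(\mathcal O_Z\otimes M/\mathfrak aM)\to\mathcal O_Y\otimes M/\mathfrak aM\to0.$$
So $F^i(M)=H^i(Y,\mathcal O)\otimes M$ for $i=0,1$, and **both (C) and (C′) hold**. For a local ring $B$, Milnor patching gives
$$\mathrm{Pic}(X_B)=\mathrm{Pic}(Y_B)\times_{\mathrm{Pic}(Y_{B/\mathfrak aB})}\mathrm{Pic}(Z_{B/\mathfrak aB}).\tag{1}$$
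In the three examples below, all fibres of $f$ are smooth and connected.

**Example 5.3.1 (a non-separated identity component).** Take $R=\mathbb C[t,u]$ and $\mathfrak a=(t,u)$. Let $Y$ and $Z$ be the constant families with fibres $E$ and $E'\times\mathbb P^2$. Here the elliptic curve $E$ is embedded by an isogeny $E\to E'$ of degree two and a plane embedding.

By Theorem 1.2, $P^\tau$ and $\mathcal P^\tau$ are algebraic. The nonzero element of $\ker(\mathrm{Pic}^0E'\to\mathrm{Pic}^0E)$ gives a sheaf $L$ on $X$ that is trivial away from the origin of $S$ and nontrivial over it. So $P^0$ is not separated. Moreover $\mathrm{Isom}(\mathcal O,L)=\mathbb G_m\times(\mathbb A^2\smallsetminus0)$ is not affine.

**Example 5.3.2 (characteristic $p$).** Take $k=\overline{\mathbb F}_p$, $R=k[[t]]$ and $\mathfrak a=(t)$. Let $E'\to E$ be a connected étale $\mathbb Z/p$-cover of an ordinary elliptic curve, and embed $E'$ equivariantly in some $\mathbb P^n$. Let $Y\subset Z$ be the constant family with fibre $E\subset[\mathbb P^n/(\mathbb Z/p)]$.

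On the fibre, both groups $H^1(\mathcal O)$ identify with $H^1(\mathbb Z/p,k)$. The map on $\mathrm{Pic}^0$ is a closed immersion $\mu_p\to\mathrm{Pic}^0_E$. Let $z$ be a formal coordinate at the origin of $\mathrm{Pic}^0_E$. By (1), the deformations of $\mathcal O$ over an artinian local ring $B$ with residue field $k$ are
$$\{z\in\mathfrak m_B:\ z^p\in tB\}.$$
Consider the square
$$B'=k[t,z]/(t^2,tz,z^{p+1}),\quad B=B'/(z^p),\quad A'=B'/(z^p-t),\quad A=B'/(t,z^p).$$
The element $z$ defines compatible deformations over $B$ and $A'$. Every lift of $z\in B$ to $B'$ has $p$-th power $z^p\notin tB'$. So (E₀) fails, and none of $P$, $P^\tau$, $\mathcal P$, $\mathcal P^\tau$ is algebraic.

**Example 5.3.3 (pro-representable but not representable).** Let $W_0$ be a complex K3 surface with $\mathrm{Pic}(W_0)=\mathbb ZH\oplus\mathbb Z\ell$ and $H$ ample. Choose a class in $H^1(T_{W_0})$ orthogonal to $c_1(H)$ but not to $c_1(\ell)$. Polarized deformations are unobstructed, so this is the Kodaira–Spencer class of a smooth projective family $W$ over $\mathbb C[[u]]$.

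The Picard scheme of $W$ is unramified with proper components. The classes in $\mathbb ZH$ extend to $W$, and the others do not extend modulo $u^2$. So it is a disjoint union of copies of $\operatorname{Spec}\mathbb C[[u]]$, indexed by $\mathbb ZH$, and of reduced points over $u=0$.

Take $R=\mathbb C[[t,u]]$, $\mathfrak a=(tu)$ and $Z=W_R$, and let $Y$ be a section. Then $X$ is a projective scheme. By (1), $P(B)=\mathrm{Pic}_{W/\mathbb C[[u]]}(B/tuB)$.

On an artinian ring over the origin, $u\in tuB$ forces $u=0$. So on such rings $P$ agrees with the Picard scheme of $Z$. On artinian rings over any other fixed point of $S$, it is a constant group $\mathbb Z^2$, $\mathbb Z$ or $0$. Thus $P$ is pro-representable everywhere, and (E₀) holds.

Now take $B=\mathbb C[[t]]$ with $u=0$, $A=\mathbb C((t))$, and $A'=A[\varepsilon]$ with $u=\varepsilon$. Then $B'=\mathbb C[[t]]\oplus\mathbb C((t))\varepsilon$. The class $\ell$ defines an invertible sheaf on $X_B$. Its pullback extends to $X_{A'}$, because $A'/tuA'=A$. It does not extend to $X_{B'}$, because $u\notin tuB'=t\,\mathbb C[[t]]\varepsilon$. So (E₁) fails, and neither $P$ nor $\mathcal P$ is algebraic.
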